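# JÓNSSON ALGEBRAS ON INACCESSIBLES WITHOUT CLUB GUESSING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that an inaccessible $\lambda$ which is not $\lambda\times\omega$-Mahlo carries a Jónsson algebra, and of his refinement concerning ranks of stationary sets. From a least counterexample we obtain a single Jónsson model $K$ such that $\min(K\cap\lambda\setminus\delta)$ is regular for club many $\delta$. The theorem then follows by elementarity.

## Annotated Content

**§1 Jónsson algebras and Mahlo rank**

[The theorem (1.1), earlier work, and the definition of the ranks.]

**§2 Intersecting Jónsson models**

[We find a sequence of Jónsson models in which almost every ordinal is eventually omitted (2.6). One member of the sequence, intersected with one further model, gives $K$ (2.7).]

**§3 Back to ranks**

[Pulling a set back along $\delta\mapsto\min(K\cap\lambda\setminus\delta)$ cannot raise its rank (3.1). This yields the theorem (3.2, 3.3).]

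## §1 Jónsson algebras and Mahlo rank

A Jónsson algebra on $\lambda$ is an algebra on $\lambda$, with countably many finitary operations, having no proper subalgebra of cardinality $\lambda$. If there is none, $\lambda$ is a Jónsson cardinal. "Inaccessible" means weakly inaccessible.

Tryba [Tr] and, independently, Woodin showed that stationary subsets of a regular Jónsson cardinal reflect. Shelah [Sh:g, Ch. III, IV] showed that an inaccessible Jónsson cardinal $\lambda$ is $\lambda$-Mahlo. He then proved the following [Sh:413, Theorem 1.1]; the terms are defined in 1.2.

**1.1 Theorem (Shelah).** *Let $\lambda$ be inaccessible. Each of the following implies that $\lambda$ carries a Jónsson algebra.*

1) *$\lambda$ is not $\lambda\times\omega$-Mahlo.*

2) *For some $S\subseteq\lambda$ and $\gamma<\lambda\times\omega$ we have $S\notin\mathrm{id}^\gamma_{\rm rk}(\lambda)$ and $S^+\in\mathrm{id}^\gamma_{\rm rk}(\lambda)$, where*
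$$S^+=\{\mu<\lambda:\mu\text{ is inaccessible and }S\cap\mu\text{ is stationary in }\mu\}.$$

*Proof.* Part (1) is 3.3 and part (2) is 3.2. $\square_{1.1}$

Shelah's proof has three main steps. It shows that the rank ideals are indecomposable, using Galvin–Hajnal norms. It constructs a club guessing sequence $\bar C$ modulo such an ideal. Finally it shows that an ideal $\mathrm{id}^j(\bar C)$, defined from tuples of Jónsson models, is proper. The lowest ranks are quoted from [Sh:g].

The simplest earlier proof known to us is Ahmed's proof of part (1) in [Ah]. It replaces $\mathrm{id}^j(\bar C)$ by co-Jónsson ideals, and keeps the Galvin–Hajnal estimates and club guessing modulo an ideal.

The proof below uses none of this machinery, and low ranks need no separate treatment. Besides the basic facts on clubs, including Fodor's lemma, we quote only Solovay's theorem [So]: a stationary subset of a regular uncountable $\lambda$ can be partitioned into $\lambda$ stationary sets. The steps we believe to be new are 2.6 and 2.7. The sources of the other ideas are given in 2.8 and 3.4.

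**1.2 Definition.** Let $\lambda$ be inaccessible and $X\subseteq\lambda$.

1) $\mathrm{Tr}(X)=\{\delta<\lambda:\mathrm{cf}(\delta)>\aleph_0\text{ and }X\cap\delta\text{ is stationary in }\delta\}$.

2) The iterated traces $X^{[\gamma]}$, for $\gamma<\lambda\times\omega$, are defined as follows (see [Je], [Sh:413]). Let
$$X^{[0]}=X\cup\mathrm{Tr}(X),\qquad X^{[\gamma+1]}=\mathrm{Tr}(X^{[\gamma]}).$$
For $n<\omega$ and a limit ordinal $\beta$ with $0<\beta\le\lambda$, let
$$X^{[\lambda\times n+\beta]}=\{\delta<\lambda:\delta\in X^{[\lambda\times n+\zeta]}\text{ for all }\zeta<\min(\beta,\delta)\}.$$

3) $X\in\mathrm{id}^\gamma_{\rm rk}(\lambda)$ means that $X^{[\gamma]}$ is nonstationary.

4) $I$ is the set of inaccessibles below $\lambda$. We call $\lambda$ *$\lambda\times\omega$-Mahlo* if $I^{[\lambda\times n]}$ is stationary for every $n<\omega$.

"Almost all", $\subseteq_{ns}$ and $=_{ns}$ refer to the nonstationary ideal on $\lambda$. We use freely that $\mathrm{Tr}$ preserves $\subseteq_{ns}$, that $\mathrm{Tr}(\mathrm{Tr}(X))\subseteq\mathrm{Tr}(X)$, and that $\mathrm{Tr}(I)\subseteq I$. Note that $S^+=\mathrm{Tr}(S)\cap I$.

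**1.3 Remark.** 1) The definition is local. If $\mu$ is inaccessible and $\beta<\mu<\lambda$, then $X^{[\lambda\times n+\beta]}\cap\mu$ is the set $(X\cap\mu)^{[\mu\times n+\beta]}$ computed at $\mu$. This is immediate by induction on $(n,\beta)$.

2) Modulo nonstationary sets, the $X^{[\gamma]}$ decrease and limit stages are infima. So the choice of cofinal sequences at limit stages, allowed in [Sh:413], is immaterial.

3) In [Sh:413], at an inaccessible stage $i<\lambda$, the points of cofinality $\le i$ are also discarded. Almost all members of $X^{[i]}$ have cofinality $\ge\aleph_i=i$, so almost all members of $X^{[i+1]}$ have cofinality $>i$. By induction, the $\gamma$-th set of that variant lies between $X^{[\gamma+1]}$ and $X^{[\gamma]}$ modulo nonstationary sets. By 2.3(2) the two versions therefore give the same ideals when $\lambda$ is Jónsson, so 1.1 holds for both.

## §2 Intersecting Jónsson models

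Throughout this section $\lambda$ is an inaccessible Jónsson cardinal. Fix a regular $\chi>2^\lambda$, a well-ordering $<^*$ of $\mathcal H(\chi)$, and any parameter $p\in\mathcal H(\chi)$.

**2.1 Definition.** 1) A *model* is an elementary submodel of $(\mathcal H(\chi),\in,<^*,\lambda,p)$, where $\lambda$ and $p$ are constants. Equivalently, it is a subset closed under the definable Skolem functions.

2) A *Jónsson model* is a model $M$ of cardinality $\lambda$ such that $M\cap\lambda$ is an unbounded proper subset of $\lambda$. Note that then $M\in\mathcal H(\chi)$.

3) For a model $H$ and $\delta<\lambda$, let $\delta^H$ be the least ordinal of $H$ which is $\ge\delta$. Thus $\delta^H\le\lambda$ and $H\cap\delta^H=H\cap\delta$. Let
$$\mathrm{acc}(H)=\{\delta<\lambda:0<\delta=\sup(H\cap\delta)\}.$$

4) For an ordinal $\kappa<\lambda$, let $H[\kappa]$ be the Skolem hull of $H\cup\kappa$. Thus
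$$H[\kappa]\cap\lambda=\{f(s):f\in H,\ f:\lambda^{<\omega}\to\lambda,\ s\in\kappa^{<\omega}\}.$$

Every $x\in\mathcal H(\chi)$ belongs to a Jónsson model. To see this, take a model $N\supseteq\lambda\cup\{x\}$ of size $\lambda$. Equip it with its Skolem functions, the constant $x$, and a bijection onto $\lambda$ together with its inverse. Any proper subalgebra of size $\lambda$ is as required.

Conversely, if $H$ is a model and $\mu\in H\cap\mathrm{acc}(H)$ is regular with $\mu\nsubseteq H$, then $\mu$ is Jónsson. Otherwise $H$ would contain a Jónsson algebra on $\mu$, and $H\cap\mu$ would be a proper subalgebra of size $\mu$.

**2.2 Claim.** *Let $H$ be a model, $\delta\in\mathrm{acc}(H)$, $\eta=\delta^H$ and $\nu=\mathrm{cf}(\eta)$.*

1) *If $c\in H$ is a club of $\eta$, then $c\cap\delta$ is a club of $\delta$, and so $\delta\in c\cup\{\eta\}$.*

2) *If $\eta<\lambda$ and $c\in H$ is a closed subset of $\lambda$ with $\delta\in c$, then $\eta\in c$.*

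3) *Suppose $\delta<\eta$. Then $\nu\nsubseteq H$, so $\nu>\aleph_0$, and every $Z\in H$ with $\delta\in Z$ is stationary in $\eta$. If also $\delta\subseteq H$, then $\eta$ is regular.*

4) *The ordinal $\sup(H\cap\nu)$ has cofinality $\mathrm{cf}(\delta)$. We have $\delta^{H[\kappa]}=\eta$ whenever $\kappa\le\sup(H\cap\nu)$, in particular whenever $\kappa\le\mathrm{cf}(\delta)$.*

*Proof.* Clearly $\eta$ is a limit ordinal. An increasing cofinal map $\nu\to\eta$ belonging to $H$ sends $H\cap\nu$ cofinally into $H\cap\eta=H\cap\delta$. This gives the first assertion of (4), and shows that $H\cap\nu$ is bounded in $\nu$ if $\delta<\eta$.

1) For $\zeta\in H\cap\delta$, the next member of $c$ above $\zeta$ lies in $H\cap\eta\subseteq\delta$.

2) The ordinal $\max(c\cap(\eta+1))$ lies in $H\cap[\delta,\eta]=\{\eta\}$.

3) We have seen that $\nu\nsubseteq H$. By (1), $Z$ meets every club of $\eta$ that belongs to $H$, so by elementarity it meets every club of $\eta$. If $\delta\subseteq H$ and $\nu<\eta$, then $\nu\in H\cap\eta=\delta$, whence $\nu\subseteq H$, which is false.

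4) We may assume $\delta<\eta$. Let $f(s)<\eta$, with $f,s$ as in 2.1(4). Choose $\rho\in H\cap\nu$ above all entries of $s$. As $|\rho^{<\omega}|<\nu$, the ordinal $\sup(\eta\cap f[\rho^{<\omega}])$ is below $\eta$. It belongs to $H$, so it is below $\delta$. Hence $f(s)<\delta$. $\square_{2.2}$

**2.3 Claim.** *Let $M$ be a Jónsson model and let $Z\subseteq\lambda$ be stationary.*

1) *If $Z\in M$, then $Z\setminus M$ is stationary.*

2) *$\mathrm{Tr}(Z)$ is stationary.*

3) *$M[\kappa]$ is a Jónsson model for every $\kappa<\lambda$.*

*Proof.* 1) Take in $M$ a partition $\langle Z_i:i<\lambda\rangle$ of $Z$ into stationary sets. If $i\in\lambda\setminus M$, then $Z_i\cap M=\emptyset$.

2) Given a club $D$, take a Jónsson model $N$ with $Z\cap D\in N$. By (1) there is $\delta\in Z\cap D\cap\mathrm{acc}(N)\setminus N$. By 2.2(3), $Z\cap D$ is stationary in $\delta^N$, so $\delta^N\in\mathrm{Tr}(Z)\cap D$.

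3) Increasing $\kappa$, we may assume that it is a regular cardinal in $M$. By (1) some $\delta\in\mathrm{acc}(M)\setminus M$ has cofinality $\kappa$. By 2.2(4), $\delta\notin M[\kappa]$. $\square_{2.3}$

For a nonempty set $W$ of ordinals with no last member, and models $H_i$ ($i\in W$), put
$$\liminf_{i\in W}H_i=\{x:x\in H_i\text{ for all large enough }i\in W\}.$$
This set is closed under the Skolem functions, so it is a model.

**2.4 Observation.** *Let $H=\liminf_{i\in W}H_i$. Suppose that $C_i\in H_i$ are clubs of $\lambda$, all containing $\beta$, and that the sets $C_i\setminus\beta$ decrease with $i$. If $\beta^H<\lambda$, then $\beta^H\in\bigcap_{i\in W}C_i$.*

*Proof.* The ordinals $\max(C_i\cap(\beta^H+1))$ lie in $[\beta,\beta^H]$ and are non-increasing, hence eventually constant. For large $i$ the $i$-th of them belongs to $H_i$. So the eventual value belongs to $H$, and therefore equals $\beta^H$. $\square_{2.4}$

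$$*\qquad*\qquad*$$

**2.5 Hypothesis** (for the rest of §2). $A\subseteq\lambda$ is a stationary set, definable from $p$, such that $T=\mathrm{Tr}(A)$ contains no regular Jónsson cardinal.

Thus $T$ belongs to every model, $\mathrm{Tr}(T)\subseteq T$, and $T$ is stationary by 2.3(2).

**2.6 Claim.** *For almost every $\alpha\in T$ there are Jónsson models $\langle M_i:i<\mathrm{cf}(\alpha)\rangle$ and a club $E$ of $\lambda$ such that*

$(*)$ *if $\kappa<\delta\in E$, then $\{i<\mathrm{cf}(\alpha):\delta\in M_i[\kappa]\}$ is bounded in $\mathrm{cf}(\alpha)$.*

*Proof.* First, almost every $\alpha\in T$ satisfies:

$\otimes_\alpha$ for every $\xi<\alpha$ and club $D$ of $\lambda$, there are a Jónsson model $M\supseteq\xi$ and a club $C\in M$ of $\lambda$ with $\alpha\in C\setminus M$ and $C\setminus(\alpha+1)\subseteq D$.

[Why? Suppose that $\otimes_\alpha$ fails for stationarily many $\alpha\in T$, as witnessed by $\xi_\alpha,D_\alpha$. By Fodor's lemma, $\xi_\alpha$ has a constant value $\xi$ on a stationary set $Z$. Let $C$ be the diagonal intersection of $\langle D_\alpha:\alpha\in Z\rangle$, so that $C\setminus(\alpha+1)\subseteq D_\alpha$ for $\alpha\in Z$. By 2.3(3) there is a Jónsson model $M\supseteq\xi\cup\{Z,C\}$. By 2.3(1) there is $\alpha\in Z\cap C\setminus M$. This contradicts the choice of $\xi_\alpha,D_\alpha$.]

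Fix such an $\alpha$. Let $\sigma=\mathrm{cf}(\alpha)$ and let $\langle\xi_i:i<\sigma\rangle$ be increasing with limit $\alpha$. Using $\otimes_\alpha$, choose by induction on $i<\sigma$ Jónsson models $M_i\supseteq\xi_i$ and clubs $C_i\in M_i$ with
$$\alpha\in C_i\setminus M_i,\qquad C_i\setminus(\alpha+1)\subseteq\bigcap_{k<i}\bigl(C_k\cap\mathrm{acc}(M_k)\bigr).$$
Then $C=\bigcap_{i<\sigma}C_i\setminus(\alpha+1)$ is a club included in every $\mathrm{acc}(M_i)$. As $\lambda$ is inaccessible, the following set is also a club:
$$E=\{\delta<\lambda:\text{for every }\kappa<\delta\text{ some }\beta\in C\cap\delta\text{ has }\mathrm{cf}(\beta)\ge\kappa\}.$$
Suppose that $\kappa<\delta\in E$ and that $W=\{i<\sigma:\delta\in M_i[\kappa]\}$ is unbounded in $\sigma$. Put
$$H=\liminf_{i\in W}M_i,\qquad H'=\liminf_{i\in W}M_i[\kappa].$$

We first find a member of $H$ in the interval $(\alpha,\lambda)$. Choose $\beta\in C\cap\delta$ with $\mathrm{cf}(\beta)\ge\kappa$, and let $\eta=\beta^{H'}$. As $\delta\in H'$, we have $\eta\le\delta$, so $\eta\in C$ by 2.4. Moreover $\mathrm{cf}(\eta)\ge\kappa$. This is clear if $\eta=\beta$. Otherwise $H'\cap\eta$ is bounded in $\eta$, so $\mathrm{cf}(\eta)\nsubseteq H'$, whereas $\kappa\subseteq H'$. Since $\eta\in\mathrm{acc}(M_i)$, for all large $i\in W$ Claim 2.2(4) now gives
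$$\eta^{M_i}=\eta^{M_i[\kappa]}=\eta.$$
So $\eta\in H$.

Now $\alpha\subseteq H$ and $\alpha\notin H$, so $\mu=\alpha^H$ satisfies $\alpha<\mu\le\eta<\lambda$. By 2.2(3), $\mu$ is regular and $T$ is stationary in $\mu$, hence $\mu\in T$. By 2.4, $\mu\in C$. So for large $i\in W$ we have $\mu\in M_i\cap\mathrm{acc}(M_i)$ and $\alpha\in\mu\setminus M_i$. Therefore $\mu$ is Jónsson, contrary to 2.5. $\square_{2.6}$

The bound in $(*)$ depends on $\delta$ and $\kappa$. To remove this dependence, we use an index lying above all the bounds that belong to a suitable model.

**2.7 Claim.** *There is a Jónsson model $K$ such that $\delta^K$ is regular for almost every $\delta<\lambda$ of cofinality $\aleph_0$.*

*Proof.* Let $D$ be a club such that the conclusion of 2.6 holds for all $\alpha\in T\cap D$. Take a Jónsson model $M$ containing $D$ and a function which assigns witnesses to these $\alpha$.

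By 2.3(1) choose $\beta\in T\cap D\cap\mathrm{acc}(M)\setminus M$, and put $\alpha=\beta^M$ and $\sigma=\mathrm{cf}(\alpha)$. By 2.2(3), $T\cap D$ is stationary in $\alpha$, so $\alpha\in T\cap D$. Hence $M$ contains a sequence $\langle M_i:i<\sigma\rangle$ and a club $E$ as in 2.6.

Let $\varepsilon=\sup(M\cap\sigma)$. As $M\cap\alpha$ is bounded in $\alpha$, we have $\varepsilon<\sigma$, and so $\varepsilon^M=\sigma$. By 2.2(4), $\mathrm{cf}(\varepsilon)=\mathrm{cf}(\beta)$, which is uncountable since $\beta\in T$. Define
$$N=M[\varepsilon],\qquad N'=N[\sigma],\qquad K=N'\cap M_\varepsilon.$$
By 2.2(4), applied to $M$ at $\varepsilon$, we have
$$N\cap\sigma=\varepsilon.$$
Since $M_\varepsilon\in N'$, we have $\zeta^{M_\varepsilon}\in K$ for every $\zeta\in N'\cap\lambda$. So the model $K$ is unbounded in $\lambda$. Being included in $M_\varepsilon$, it is a Jónsson model.

Let $\delta\in E\cap\mathrm{acc}(K)\cap\mathrm{acc}(N)$ have cofinality $\aleph_0$, and put $\eta=\delta^N$. Then $\eta\in E$ by 2.2(2). Also
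$$\delta^{N'}=\eta.$$

[Why? We may assume $\delta<\eta$. Let $\nu=\mathrm{cf}(\eta)\in N$. By 2.2(3), $\nu\nsubseteq N$. As $N\cap\sigma$ is an ordinal, this gives $\nu\ge\sigma$. By 2.2(4), $\sup(N\cap\nu)$ has cofinality $\aleph_0$, while $\varepsilon$ does not, so $\nu\ne\sigma$. Thus $\sigma\in N\cap\nu$, and 2.2(4) applies with $\kappa=\sigma$.]

Suppose that $\delta^K$ is singular. Then $\rho=\mathrm{cf}(\delta^K)$ belongs to $K\cap\delta^K\subseteq\delta$, so we can choose $\kappa\in N$ with $\rho<\kappa<\delta$. Take in $K$ a club of $\delta^K$ of order type $\rho$, and let $c$ be this club with the point $\delta^K$ added.

By 2.2(1), $\delta\in c$. As $c\in N'$, Claim 2.2(2) gives $\eta\in c$. As $c\in M_\varepsilon$ and $\mathrm{otp}(c)\le\kappa$, we have $c\subseteq M_\varepsilon[\kappa]$. Therefore
$$\varepsilon\in B:=\{i<\sigma:\eta\in M_i[\kappa]\}.$$
But $B$ is bounded in $\sigma$ by $(*)$. By the formula in 2.1(4) it is definable from $\eta$, $\kappa$ and $\langle M_i:i<\sigma\rangle$, so $B\in N$. Hence $\sup B\in N\cap\sigma=\varepsilon$, a contradiction. $\square_{2.7}$

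**2.8 Remark.** Claim 2.2 is standard; see [Sh:g], [Ei1], and the use of the hulls $H[\kappa]$ in [Sh:413, §1]. Claim 2.3 is the Tryba–Woodin argument with a routine consequence. Observation 2.4 is Shelah's device of dropping an ordinal into smaller and smaller clubs until it stops moving. He uses it to build guessing sequences, whereas here it is applied directly to models. Claim 2.6 was suggested by his derivation of stationary reflection from indecomposable ideals, for which see [Ei2].

## §3 Back to ranks

**3.1 Claim.** *Let $K$ be a Jónsson model for the inaccessible $\lambda$. For $Y\in K$ with $Y\subseteq\lambda$, put $Y^*=\{\delta\in\mathrm{acc}(K):\delta^K\in Y\}$.*

1) *If $Y^*$ is stationary, then so is $Y$.*

2) *$\mathrm{Tr}(Y^*)\subseteq\mathrm{Tr}(Y)^*$.*

3) *If $X\subseteq_{ns}Y^*$ and $\gamma<\lambda\times\omega$ belongs to $K$, then $X^{[\gamma]}\subseteq_{ns}(Y^{[\gamma]})^*$.*

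*Proof.* 1) Any club $c\in K$ of $\lambda$ contains some $\delta\in Y^*$, and then $\delta^K\in c\cap Y$ by 2.2(2). Now use elementarity.

2) Let $\delta\in\mathrm{Tr}(Y^*)$. Then $\delta\in\mathrm{acc}(K)$, and $\mathrm{cf}(\delta^K)\ge\mathrm{cf}(\delta)>\aleph_0$ by 2.2(4). Let $c\in K$ be a club of $\delta^K$. By 2.2(1) there is $\zeta\in c\cap\delta\cap Y^*$. We have $\zeta^K<\delta$, so $\zeta^K\in c\cap Y$ by 2.2(2) applied to $c\cup\{\delta^K\}$. By elementarity, $Y$ is stationary in $\delta^K$.

3) We use induction on $\gamma\in K$. The zero and successor cases follow from (2). Let $\gamma=\lambda\times n+\beta$, with $\beta$ a limit and $0<\beta\le\lambda$; note that $\beta\in K$. By the induction hypothesis and the normality of the club filter, almost every $\delta\in X^{[\gamma]}$ lies in $\mathrm{acc}(K)$ and satisfies
$$\delta^K\in Y^{[\lambda\times n+\zeta]}\quad\text{for all }\zeta\in K\cap\min(\beta,\delta).$$
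Since $K\cap\delta=K\cap\delta^K$, elementarity gives the same for all $\zeta<\min(\beta,\delta^K)$. That is, $\delta^K\in Y^{[\gamma]}$. $\square_{3.1}$

**3.2 Theorem.** *Let $\lambda$ be an inaccessible Jónsson cardinal, $S\subseteq\lambda$ and $\gamma<\lambda\times\omega$. If $S^{[\gamma]}$ is stationary, then so is $(S^+)^{[\gamma]}$.*

*Proof.* Let $\lambda$ be the least cardinal for which this fails, as witnessed by $S$ and $\gamma=\lambda\times n+\beta$, where $\beta<\lambda$. Let $D$ be a club of limit cardinals above $\beta$ which is disjoint from $(S^+)^{[\gamma]}$. Put $A=S^{[\gamma]}\cap D$.

If $\mu\in\mathrm{Tr}(A)$ is regular, then $\mu$ is inaccessible and $D\cap\mu$ is a club of $\mu$. Were $\mu$ Jónsson, then by 1.3(1) the set $S\cap\mu$ and the ordinal $\mu\times n+\beta$ would give a smaller counterexample. So Hypothesis 2.5 holds with $p=(A,S,\gamma)$. Let $K$ be given by 2.7.

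Almost every $\delta$ of cofinality $\aleph_0$ lies in $I^*$. Indeed $\delta^K$ is regular by 2.7, and it lies in the club of uncountable limit cardinals by 2.2(2). Hence almost every $\delta$ of uncountable cofinality lies in
$$\mathrm{Tr}(I^*)\subseteq\mathrm{Tr}(I)^*\subseteq I^*.$$
So $I^*$ includes a club.

Let $X=\mathrm{Tr}(S)$, so that $X\in K$ and $\mathrm{Tr}(X)\subseteq X$. If $\delta\in X\cap I^*$, then either $\delta^K=\delta$ or, by 2.2(3), $\delta^K\in\mathrm{Tr}(X)$. In both cases $\delta^K\in X\cap I=S^+$. Thus $X\subseteq_{ns}(S^+)^*$, and 3.1(3) gives
$$X^{[\gamma]}\subseteq_{ns}\bigl((S^+)^{[\gamma]}\bigr)^*.$$

As $X^{[0]}=S^{[1]}$, induction gives $X^{[\gamma]}=_{ns}S^{[1+\gamma]}$. The latter set is $S^{[\gamma]}$ if $\gamma$ is infinite and $\mathrm{Tr}(S^{[\gamma]})$ if $\gamma$ is finite. Either way it is stationary, using 2.3(2). By 3.1(1), $(S^+)^{[\gamma]}$ is stationary, a contradiction. $\square_{3.2}$

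**3.3 Conclusion.** *Every inaccessible Jónsson cardinal $\lambda$ is $\lambda\times\omega$-Mahlo.*

*Proof.* Take $S=\lambda$, so that $S^+=I$. By induction on $\beta<\lambda$, the set $S^{[\beta]}$ contains every $\delta<\lambda$ with $\mathrm{cf}(\delta)>\aleph_\beta$. Hence $I^{[0]}=I\subseteq S^{[\lambda]}$. By a further induction, $I^{[\gamma]}\subseteq S^{[\lambda+\gamma]}$ for all $\gamma<\lambda\times\omega$. Together with 3.2 this gives
$$S^{[\lambda\times n]}\text{ stationary}\ \Rightarrow\ I^{[\lambda\times n]}\text{ stationary}\ \Rightarrow\ S^{[\lambda\times(n+1)]}\text{ stationary}.$$
As $S^{[0]}=\lambda$ is stationary, so is every $I^{[\lambda\times n]}$. $\square_{3.3}$

**3.4 Remark.** 1) Comparing the rank at $\delta$ with the rank at $\delta^K$, as in 3.1, comes from [Sh:413, §1]. So does obtaining $A$ by induction on $\lambda$. There, the comparison shows that $\delta^K$ is seldom regular, and most of the work goes into constructing a Jónsson algebra from that fact. Claim 2.7 replaces that work.

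2) The argument stops at $\lambda\times\omega$ because $\lambda+\lambda\times\omega=\lambda\times\omega$. It does not answer Shelah's question whether the least $\lambda$ which is $\lambda\times\omega$-Mahlo can be Jónsson.

## References

[Ah] S. Ahmed, *Reflecting on inaccessible Jónsson cardinals*, arXiv:1901.02417.

[Ei1] T. Eisworth, *Successors of singular cardinals*, in: Handbook of Set Theory, Springer, 2010.

[Ei2] T. Eisworth, *Club-guessing, stationary reflection, and coloring theorems*, arXiv:0905.3754.

[Je] T. Jech, *Stationary subsets of inaccessible cardinals*, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984.

[Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.

[Sh:413] S. Shelah, *More Jonsson algebras*, Arch. Math. Logic 42 (2003), 1–44; cited here as in arXiv:math/9809199.

[So] R. M. Solovay, *Real-valued measurable cardinals*, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971.

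[Tr] J. Tryba, *On Jónsson cardinals with uncountable cofinality*, Israel J. Math. 49 (1984), 315–324.
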